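\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Nonliftable Calabi--Yau threefolds]
      {Nonliftable Calabi--Yau threefolds from two explicit equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J28, 14J32, 14D15, 14G17}

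\begin{abstract}
I give a short proof of Schr\"oer's theorem that in characteristic two and
three there are smooth pencils of supersingular K3-surfaces whose total space
is a Calabi--Yau threefold without formal lifting to characteristic zero, and
that in characteristic two there is a nonrigid example. The threefolds come
from blowing up two explicit hypersurfaces. Nonliftability and nonrigidity
both follow from one elementary lemma about connections on the projective line.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Elliptic curves and K3-surfaces in characteristic $p>0$ always lift to
characteristic zero; for K3-surfaces this is a theorem of Deligne
\cite{Deligne}. Hirokado \cite{Hirokado} discovered that the analogous
statement for Calabi--Yau threefolds fails at $p=3$. Schr\"oer
\cite{Schroeer 2004} then proved the following. Over an algebraically closed
field of characteristic $p=2$ or $p=3$, there is a projective Calabi--Yau
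threefold with a smooth morphism to $\PP^1$ whose geometric fibers are
K3-surfaces of Picard number $22$. No Calabi--Yau threefold with such a
morphism lifts formally to characteristic zero. For $p=2$, one of them has a
nontrivial deformation in characteristic two.

Schr\"oer's threefolds are resolved quotients of Moret-Bailly's families of
abelian surfaces. Their canonical class is found with cotangent complexes.
Nonliftability comes from the vanishing of the third $l$-adic Betti number,
combined with algebraization and Hodge theory. Nonrigidity requires the
discriminants of the Picard lattices of all fibers. Ekedahl \cite{Ekedahl}
revisited these pencils with Ogus's period theory and the theorem of Deligne
and Illusie, and obtained a finer result: their versal deformation spaces over
the Witt vectors are smooth schemes over the ground field. R\"ossler and
Schr\"oer \cite{Roessler; Schroeer} studied Moret-Bailly families in higher
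dimensions. Nonliftable Calabi--Yau threefolds of other kinds appear in
\cite{Cynk; van Straten} and, for $p=5$, in \cite{Burek et al}.

The purpose of this note is to prove all three parts of Schr\"oer's theorem
by simpler means. Abelian surfaces and group schemes are replaced by the two
equations
\begin{align*}
z^3&=x^4+y^4+r^6x^2+s^6y^2 && (p=3),\\
z^2&=xy\,(x^3+y^3+a^2(x+y)+b^2) && (p=2),
\end{align*}
where $(r:s)\in\PP^1$, $a=r^2+rs+s^2$ and $b=rs(r+s)$. Their affine singular
points are translates of the origin, and the canonical class is read off from
degrees. We blow up until there are $22$ independent divisor classes on the
fibers. A K3-surface has no room for more, so at this stage every fiber is
both smooth and supersingular. For the remaining two parts, we differentiate a
relative $2$-form repeatedly along the vector field $t^2d/dt$ on the base.
This shows that a fixed integer $n!$ vanishes in every Artin ring over which
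the threefold deforms. The same computation detects a nontrivial deformation,
already at first order. These two arguments use neither projectivity nor
supersingularity, and they apply to Schr\"oer's own threefolds as well. I do
not need, and do not claim, that those are isomorphic to the ones constructed
here.

The outside results that enter are classical, and are stated where needed:
the Hodge numbers of K3-surfaces and the bound $\rho\leq 22$, the
Gauss--Manin connection, and basic facts on rational surface singularities.
Several ideas have earlier sources. Inseparable double planes with $21$ nodes
were studied by Artin \cite{Artin 1974} and Shimada \cite{Shimada}, and our
fibers with $a=0$ give the surface of Dolgachev and Kond\=o
\cite{Dolgachev; Kondo}. Shimada and Zhang \cite{Shimada; Zhang} treated
inseparable triple covers with cusps. Singular points indexed by a finite
group of translations also occur on Matsumoto's inseparable Kummer surfaces
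\cite{Matsumoto}. Closest to our construction is a later paper of Schr\"oer
\cite{Schroeer 2007}. There a family of $\alpha_2$-quotients of the
selfproduct of a cuspidal curve is resolved simultaneously, after an
inseparable base change, by blowing up Weil divisors, and this yields a family
of K3-surfaces over $\PP^1$. Our lemma on connections is an integral form of
the well-known fact that in characteristic zero a vector bundle with
connection on $\PP^1$ is trivial. De~Rham cohomology serves as an obstruction
to lifting, in different ways, in \cite{Ekedahl} and \cite{Cheng}.

Here is the plan. Section \ref{pencils} collects generalities on smooth
pencils of K3-surfaces, and Section \ref{nonliftability} shows that those of
positive degree do not lift. Section \ref{resolution} contains a criterion for
turning a singular pencil into a smooth one. We apply it for $p=3$ in Section
\ref{quartics} and for $p=2$ in Section \ref{double planes}. The nontrivial
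deformation is the subject of Section \ref{nonrigidity}.

\section{Pencils of K3-surfaces}
\label{pencils}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. A
\emph{K3-pencil} is a smooth proper morphism $f:Y\ra\PP^1$ whose geometric
fibers are K3-surfaces. We call it \emph{supersingular} if all of them have
Picard number $\rho=22$. By cohomology and base change, $f_*\O_Y=\O_{\PP^1}$
and $R^1f_*\O_Y=0$. Hence
\begin{equation}
\label{leray}
H^i(Y,f^*\shE)=H^i(\PP^1,\shE),\qquad i=0,1,
\end{equation}
for each vector bundle $\shE$ on $\PP^1$. The relative dualizing sheaf is
trivial on the fibers, so $\omega_{Y/\PP^1}=f^*\O(d)$ for a unique integer
$d$, the \emph{degree} of the pencil. Recall that a smooth proper connected
threefold is \emph{Calabi--Yau} if $\omega_Y=\O_Y$ and
$h^1(\O_Y)=h^2(\O_Y)=0$.

\begin{proposition}
\label{degree two}
The sheaf $\omega_Y$ is trivial if and only if $d=2$. In this case $Y$ is a
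Calabi--Yau threefold.
\end{proposition}

\proof
We have $\omega_Y=f^*\O(d-2)$ and $f_*\omega_Y=\O(d-2)$, which gives the first
assertion. By (\ref{leray}) we have $h^1(\O_Y)=0$. For $d=2$, Serre duality
then yields $h^2(\O_Y)=0$.
\qed

\medskip
Let $A$ be a local Artin ring with residue field $k$, not necessarily a
$k$-algebra. A \emph{deformation} of $Y$ over $A$ is a proper flat $A$-scheme
$Y_A$ whose closed fiber is identified with $Y$. The pencil survives in every
deformation:

\begin{proposition}
\label{extension}
The morphism $f$ extends to a smooth proper $A$-morphism $Y_A\ra\PP^1_A$. For
$A=k[T]/(T^2)$, any two extensions differ by an $A$-automorphism of
$\PP^1_A$.
\end{proposition}

\proof
We extend $f$ step by step, across ideals of length one. At each step the
obstruction lies in $H^1(Y,f^*\Theta_{\PP^1})$, and the extensions form a
torsor under $H^0(Y,f^*\Theta_{\PP^1})$ (\cite{SGA 1}, Expos\'e III, \S5).
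According to (\ref{leray}) the first group vanishes. The second equals
$H^0(\PP^1,\Theta_{\PP^1})$, the group of first order automorphisms of
$\PP^1$. The extended morphism is proper, and it is flat by the fiberwise
criterion. It has the same fibers as $f$, hence is smooth.
\qed

\medskip
Next we recall the de~Rham cohomology of a smooth proper family
$g:Y_A\ra\PP^1_A$ of K3-surfaces. Every K3-surface $S$ has
$H^i(S,\Omega^j_S)=0$ for $i+j$ odd (Rudakov and Shafarevich, see
\cite{Deligne}, Proposition 1.1). So the sheaves
$R^ig_*\Omega^j_{Y_A/\PP^1_A}$ vanish for $i+j$ odd, and all of them are
locally free and commute with base change. The Hodge--de~Rham spectral
sequence of $g$ degenerates for parity reasons. We obtain an inclusion
$$
\shL=g_*\Omega^2_{Y_A/\PP^1_A}\ \subset\
\shH=R^2g_*\Omega^\bullet_{Y_A/\PP^1_A},
$$
where $\shL$ is invertible, and $\shH$ and $\shH/\shL$ are vector bundles.
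Moreover, $\shH$ carries the \emph{Gauss--Manin connection}
$\nabla:\shH\ra\shH\otimes\Omega^1_{\PP^1_A/A}$ (\cite{Katz}, \S3). The triple
$(\shH,\shL,\nabla)$ is compatible with change of $A$ and with pullback along
morphisms of the base. The restriction of $\shL$ to $\PP^1_k$ is $\O(d)$,
where $d$ is the degree of the closed fiber of $g$ over $A$. Since
$H^1(\PP^1,\O)=0$, this forces $\shL\simeq\O_{\PP^1_A}(d)$.

\section{Nonliftability}
\label{nonliftability}

Everything we prove about deformations rests on the following observation.

\begin{lemma}
\label{connection}
Let $A$ be a local Artin ring, and $\shH$ a vector bundle on $\PP^1_A$ with a
connection $\nabla$ relative to $A$. Suppose $\shH$ contains a subsheaf
$\shL\simeq\O(d)$ with $d\geq 1$ and locally free quotient. If $n\geq 0$ is an
integer with $H^0(\PP^1_A,\shH(-n-1))=0$, then $n!=0$ in $A$.
\end{lemma}

\proof
Let $t$ be the affine coordinate and $e$ the standard generator of $\O(d)$
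over $\Spec A[t]$. Since $d\geq 1$, the product $te$ is a global section of
$\shH$. The vector field $t^2d/dt=-d/d(t^{-1})$ is regular on $\PP^1_A$, so
$D=\nabla_{t^2d/dt}$ acts on global sections. For any section $v$ of $\shH$
over $\Spec A[t]$, the Leibniz rule gives
$$
D(t^mv)=t^{m+1}(mv+t\nabla_{d/dt}v).
$$
By induction, $D^n(te)=t^{n+1}v$ with $v\equiv n!\,e$ modulo $t$. This is a
global section of $\shH$ vanishing to order at least $n+1$ along $t=0$. By
assumption it is zero, hence $v=0$. Thus $n!\,e=0$ in the free $A$-module
$\shH|_{t=0}$, in which $e$ is part of a basis.
\qed

\medskip
A \emph{formal lifting to characteristic zero} of $Y$ consists of a complete
local noetherian ring $(R,\maxid)$ with residue field $k$ and $\ZZ\subset R$,
and a compatible system of deformations of $Y$ over the rings $R/\maxid^i$.

\begin{theorem}
\label{no lifting}
Let $Y\ra\PP^1$ be a K3-pencil of degree $d\geq 1$, for example one with
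$\omega_Y=\O_Y$. Then there is an integer $n\geq 0$ such that $n!=0$ in every
local Artin ring over which $Y$ has a deformation. In particular, $Y$ has no
formal lifting to characteristic zero.
\end{theorem}

\proof
Let $\shH_0$ be the de~Rham bundle of $Y\ra\PP^1$, and choose $n$ with
$H^0(\PP^1,\shH_0(-n-1))=0$. Given a deformation $Y_A$, extend the pencil by
Proposition \ref{extension}, and form $(\shH,\shL,\nabla)$. A composition
series of $A$ exhibits $\shH$ as a successive extension of copies of $\shH_0$.
Hence $H^0(\PP^1_A,\shH(-n-1))=0$, and Lemma \ref{connection} gives $n!=0$ in
$A$. For a formal lifting over $R$ we would get
$n!\in\bigcap_i\maxid^i=0$, which contradicts $\ZZ\subset R$.
\qed

\medskip
This contains \cite{Schroeer 2004}, Theorem 2.1, which is the supersingular
case with $d=2$.

\section{Simultaneous resolution}
\label{resolution}

We now turn to existence. Let us call a flat projective morphism $Z\ra\PP^1$
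an \emph{admissible pencil of degree $d$} if the following holds:
\begin{enumerate}
\item $Z$ is an effective Cartier divisor in a variety $W$ that is smooth over
$\PP^1$.
\item The geometric fibers are normal connected surfaces with $h^1(\O)=0$ and
at most rational double points.
\item The sheaf $\omega_{Z/\PP^1}$ is the preimage of $\O(d)$.
\end{enumerate}
The minimal resolutions of the geometric fibers are then K3-surfaces.
Intersection numbers on a fiber define a symmetric bilinear form on $\Pic(Z)$,
which by flatness is the same for all fibers. Write $\rk(Z)$ for the rank of
this form.

\begin{lemma}
\label{no room}
An admissible pencil with $\rk(Z)\geq 22$ is a supersingular K3-pencil.
\end{lemma}

\proof
Let $S$ be the minimal resolution of a geometric fiber $Z_t$. Like every
K3-surface, it has $\rho(S)\leq 22$ (\cite{Huybrechts}, Chapter 1, \S3).
Pullback to $S$ preserves intersection numbers, so $\rho(S)=22$ and the image
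of $\Pic(Z)$ spans $\Pic(S)\otimes\QQ$. A curve contracted by $S\ra Z_t$ would
be orthogonal to this image, hence numerically trivial. That is impossible on
a projective surface, so $S=Z_t$. Being flat with smooth fibers, $Z\ra\PP^1$
is smooth.
\qed

\medskip
We shall raise the rank by blowing up, and need two facts about a normal
surface with rational singularities over an algebraically closed field. First,
its blowing-up along a reduced closed subscheme of dimension at most one is
again normal with rational singularities. Indeed, radical ideals are
integrally closed, and on such a surface so are their powers; rationality
passes to any normal birational modification (\cite{Lipman}, Theorem 7.1 and
Proposition 1.2). Second, a rational singularity of embedding dimension three
is a double point (\cite{Artin 1966}, Corollary 6).

\begin{lemma}
\label{blowing up}
Let $Z$ be an admissible pencil of degree $d$, and $C\subset Z$ a closed
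subscheme that is smooth over $\PP^1$. Suppose that either each geometric
fiber $C_t$ is a singular point of $Z_t$, or each $C_t$ is a connected curve.
Then the blowing-up $Z'$ of $Z$ along $C$ is an admissible pencil of degree
$d$.
\end{lemma}

\proof
Let $\pi:W'\ra W$ be the blowing-up along $C$, with exceptional divisor $E$.
Because $C$ and $W$ are smooth over $\PP^1$, so is $W'$, and $W'_t$ is the
blowing-up of $W_t$ along $C_t$. Set $e=2$ in the first case and $e=1$ in the
second. Then $C\subset W$ has codimension $e+1$. Every geometric fiber $Z_t$,
including the generic one, has multiplicity exactly $e$ along $C_t$, since its
singularities are isolated double points. Consequently
$$
Z'=\pi^*Z-eE\quad\text{and}\quad K_{W'}=\pi^*K_W+eE,
$$
and the Cartier divisor $Z'$ cuts out on $W'_t$ the strict transform of $Z_t$.
So $Z'$ is flat and projective over $\PP^1$, and $Z'_t$ is the blowing-up of
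$Z_t$ along $C_t$. By the two facts above, $Z'_t$ is normal with at most
rational double points. It has $h^1(\O)=0$, as one sees on a common resolution
of $Z_t$ and $Z'_t$. Finally, adjunction shows that $\omega_{Z'}$ is the
preimage of $\omega_Z$.
\qed

\medskip
Let $K$ be the function field of $\PP^1$, and $m\in\{1,2\}$. By a
\emph{split $A_m$-point} of the generic fiber $Z_K$ I mean a $K$-rational
point that is a rational double point of type $A_m$ over $\bar{K}$. For $m=2$
we also require that the two planes forming its tangent cone are defined over
$K$. One blowing-up resolves such a point. The exceptional divisor is the
projectivized tangent cone, which consists of $m$ smooth curves defined over
$K$: a conic, or two lines.

\begin{proposition}
\label{criterion}
Let $Z$ be an admissible pencil of degree $d$ whose generic fiber contains $n$
split $A_m$-points, where $\rk(Z)+mn\geq 22$. Then a sequence of blowing-ups
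turns $Z$ into a projective supersingular K3-pencil of degree $d$.
\end{proposition}

\proof
We use induction on $n$. The case $n=0$ is Lemma \ref{no room}. For $n>0$,
choose one of the points. Its closure is a section $C\subset Z$, which lies in
the nonsmooth locus of $Z\ra\PP^1$ because this locus is closed. Blow up $C$.
The exceptional divisor $E$ in the ambient variety is a $\PP^2$-bundle over
$\PP^1$. If $m=2$, the closure of one of the two exceptional lines in $E_K$ is
a $\PP^1$-subbundle of $E$, and we blow up the pencil along this subbundle as
well. This second step does not change the generic fiber, on which the line is
a Cartier divisor.

By Lemma \ref{blowing up} the result $Z'$ is admissible of degree $d$, and it
retains the other $n-1$ split points. The one or two blowing-ups provide
Cartier divisors on $Z'$ whose restrictions to the generic fiber generate the
same group as the $m$ exceptional curves. These curves have negative definite
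intersection matrix and are orthogonal to the classes coming from $\Pic(Z)$.
Therefore $\rk(Z')\geq\rk(Z)+m$, and the induction hypothesis applies to $Z'$.
\qed

\medskip
The sections are allowed to collide in special fibers, and we never have to
examine how the blowing-ups separate them.

To recognize rational double points in the next two sections we use the
following entries of Artin's list \cite{Artin 1977}, \S3, up to scaling of the
variables. The equation $z^{m+1}=xy$ has type $A_m$. In characteristic three,
$z^3=x^2+y^4$ has type $E_6$. In characteristic two, $z^2=xy(x+y)$ has type
$D_4$.

\section{A pencil of quartic surfaces}
\label{quartics}

In this section $p=3$. Consider six variables with bidegrees
$$
\deg r=\deg s=(1,0),\quad \deg w=(0,1),\quad \deg x=\deg y=(3,1),\quad
\deg z=(4,1).
$$
Let $W$ be the quotient of the open set $(r,s)\neq 0$, $(w,x,y,z)\neq 0$ by
the corresponding free action of $\GG_m^2$. Setting $r=1$ or $s=1$, we see
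that $(r:s)$ makes $W$ a $\PP^3$-bundle over $\PP^1$. Define $Z\subset W$ by
the equation
$$
wz^3=x^4+y^4+w^2(r^6x^2+s^6y^2),
$$
which has bidegree $(12,4)$. This is a flat projective family of quartic
surfaces.

\begin{proposition}
\label{quartic pencil}
The pencil $Z\ra\PP^1$ is admissible of degree two. Its generic fiber contains
nine split $A_2$-points, and $\rk(Z)\geq 4$.
\end{proposition}

\proof
On the smooth toric variety $W$, the class $-K_W$ is the sum of the six
coordinate divisors, so it has bidegree $(12,4)$. Thus $\omega_Z$ is trivial,
and $\omega_{Z/\PP^1}$ is the preimage of $\O(2)$.

Fix a geometric fiber. Along $w=0$, the partial derivatives with respect to
$w,x,y$ are $z^3,x^3,y^3$ up to sign, so the fiber is smooth there. On the
chart $w=1$ the equation reads $z^3=h(x,y)$, with
$$
h=x^2(r^6+x^2)+y^2(s^6+y^2),\qquad h_x=x^3-r^6x,\qquad h_y=y^3-s^6y.
$$
There is one singular point over each $(x,y)$ with $x\in\{0,\pm r^3\}$ and
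$y\in\{0,\pm s^3\}$, and there are no others. We have
$h(x+r^3,y)=h(x,y)+(rx-r^4)^3$, hence
$$
(x,y,z)\longmapsto(x+r^3,\ y,\ z+rx-r^4)
$$
is an automorphism of the chart. Together with its analogue for $y$ and $s$,
it generates a group that is transitive on the singular points. So it suffices
to look at the origin.

In the complete local ring all units are squares. If $rs\neq 0$, the equation
therefore becomes $z^3=x^2+y^2$, which has type $A_2$. If one of $r,s$
vanishes, say $s$, it becomes $z^3=x^2+y^4$, which has type $E_6$. A quartic
surface with isolated singularities is normal and connected with $h^1(\O)=0$,
so $Z$ is admissible. On the generic fiber, the tangent cone $r^6x^2+s^6y^2=0$
at the origin splits over $K$ because $\sqrt{-1}\in k$. Our automorphisms are
defined over $K$, so all nine singular points are split.

For each of the four roots $\zeta\in k$ of $\zeta^4=-1$, the equations
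$w=x-\zeta y=0$ define a divisor on $Z$. It lies in the smooth locus, hence is
Cartier. On a fiber, these divisors cut out four coplanar lines. Their
intersection matrix has entries $-2$ on the diagonal and $1$ elsewhere. Its
eigenvalues are $1,-3,-3,-3$, so $\rk(Z)\geq 4$.
\qed

\begin{theorem}
\label{three}
In characteristic three there is a projective Calabi--Yau threefold that is a
supersingular K3-pencil and has no formal lifting to characteristic zero.
\end{theorem}

\proof
Since $4+2\cdot 9=22$, Proposition \ref{criterion} turns $Z$ into a projective
supersingular K3-pencil of degree two. Now apply Proposition \ref{degree two}
and Theorem \ref{no lifting}.
\qed

\section{A pencil of double planes}
\label{double planes}

From now on $p=2$. This time we use the bidegrees
$$
\deg r=\deg s=(1,0),\quad \deg w=(0,1),\quad \deg x=\deg y=(2,1),\quad
\deg z=(5,3),
$$
and let $W$ be the quotient of the open set $(r,s)\neq 0$, $(w,x,y)\neq 0$ by
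$\GG_m^2$. It is the total space of a line bundle on a $\PP^2$-bundle over
$\PP^1$. Set $a=r^2+rs+s^2$ and $b=rs(r+s)$; these forms have no common zero
on $\PP^1$. Define $Z\subset W$ by the equation
$$
z^2=wq,\qquad q=xy\,(x^3+y^3+a^2w^2(x+y)+b^2w^3),
$$
which has bidegree $(10,6)$. Then $Z$ is a flat double cover of the
$\PP^2$-bundle, hence flat and projective over $\PP^1$.

\begin{proposition}
\label{sextic pencil}
The pencil $Z\ra\PP^1$ is admissible of degree one. Its generic fiber contains
$21$ split $A_1$-points, and $\rk(Z)\geq 1$.
\end{proposition}

\proof
The class $-K_W$ has bidegree $(11,6)$. So $\omega_Z$ is the preimage of
$\O(-1)$, and $\omega_{Z/\PP^1}$ is the preimage of $\O(1)$. The Cartier
divisor $w=0$ has selfintersection two on the fibers, hence $\rk(Z)\geq 1$.

Fix a geometric fiber. The line $w=0$ meets the quintic $q=0$ in the five
distinct zeros of $xy(x^3+y^3)$, which are defined over $k$. At these points
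$w,q$ are local coordinates on the plane, and we get five singularities of
type $A_1$. At the other points of the line, the differential of $wq$ is
nonzero and the fiber is smooth.

On the chart $w=1$ the equation reads $z^2=h(x,y)$, with
$$
h=x^4y+xy^4+a^2(x^2y+xy^2)+b^2xy.
$$
We have $h_x=P(y)$ and $h_y=P(x)$, where
$$
P(x)=x^4+a^2x^2+b^2x=\prod_{c\in\{0,r,s,r+s\}}(x+c^2).
$$
There is one singular point over each pair of roots of $P$, and there are no
others. The polynomial $h$ is additive in each variable. So for
$c\in\{0,r,s,r+s\}$ we find
$$
h(x+c^2,y)-h(x,y)=yP(c^2)+c^2(y^4+a^2y^2)=c^2(y^2+ay)^2.
$$
Hence $(x,y,z)\mapsto(x+c^2,\,y,\,z+c(y^2+ay))$ is an automorphism of the
chart. These automorphisms and the exchange of $x$ and $y$ generate a group
that is transitive on the singular points of the chart. Again only the origin
needs attention.

If $b\neq 0$, then $h$ is $xy$ times a unit, and the origin has type $A_1$.
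If $b=0$, then $a\neq 0$, and $h$ is $xy(x+y)$ times the unit
$x^2+xy+y^2+a^2$. Rescaling both $x$ and $y$ by a cube root of this unit in
the complete local ring, we reach $z^2=xy(x+y)$, which has type $D_4$. Each
fiber is thus a hypersurface with isolated singularities, hence normal. It is
connected with $h^1(\O)=0$, because the direct image of its structure sheaf on
$\PP^2$ is $\O\oplus\O(-3)$. So $Z$ is admissible. On the generic fiber, $P$
has four distinct roots and the automorphisms are defined over $K$. This gives
$16+5=21$ split $A_1$-points.
\qed

\begin{theorem}
\label{two}
In characteristic two there is a projective supersingular K3-pencil
$X\ra\PP^1$ of degree one. Its base change along any morphism $\PP^1\ra\PP^1$
of degree two is a projective Calabi--Yau threefold that is a supersingular
K3-pencil and has no formal lifting to characteristic zero.
\end{theorem}

\proof
Since $1+21=22$, Proposition \ref{criterion} produces $X$ from $Z$. The base
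change is smooth and projective over $\PP^1$, has supersingular K3-surfaces as
fibers, and has degree two. Proposition \ref{degree two} and Theorem
\ref{no lifting} finish the proof.
\qed

\section{Nonrigidity}
\label{nonrigidity}

Let $X\ra\PP^1$ be any K3-pencil of degree one in characteristic two, for
instance the one from Theorem \ref{two}. Set $R=k[[T]]$. As in
\cite{Schroeer 2004}, \S7, we deform the Frobenius morphism of the line to a
separable one:
$$
\varphi:\PP^1_R\lra\PP^1,\qquad (t_0:t_1)\longmapsto(t_0^2+Tt_0t_1:t_1^2).
$$
In the affine coordinate this is $t\mapsto t^2+Tt$. Let $Y_R\ra\PP^1_R$ be the
base change of $X$ along $\varphi$. It is smooth and proper over $R$. Its
closed fiber $Y$ is a K3-pencil of degree two, hence a nonliftable
Calabi--Yau threefold.

\begin{theorem}
\label{nontrivial}
The deformation $Y_R$ of $Y$ is nontrivial modulo $T^2$. In particular, it is
not formally isomorphic to $Y\otimes_kR$.
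\end{theorem}

\proof
For any smooth proper family of K3-surfaces over $\PP^1_A$, the Gauss--Manin
connection induces an $\O$-linear map
$$
\kappa:\shL\lra(\shH/\shL)\otimes\Omega^1_{\PP^1_A/A}.
$$
For the pencil $X$ this map is nonzero. Otherwise $\nabla$ would restrict to a
connection on $\shL=\O(1)$, and Lemma \ref{connection}, applied to the bundle
$\O(1)$ with $n=1$, would give $1=0$ in $k$. After choosing bases over
$\Spec k[t]$, we may thus write this map as $v(t)\,dt$ for some nonzero vector
$v$ of polynomials.

Now take $A=R/(T^2)$ and $Y_A=Y_R\otimes_RA$. The connection is compatible
with pullback, so the map $\kappa$ for $Y_A\ra\PP^1_A$ is
$$
v(t^2+Tt)\,d(t^2+Tt)=T\,v(t^2)\,dt.
$$
This is nonzero, but vanishes modulo $T$. Hence $\kappa=0$ for $Y\ra\PP^1$,
and then also for the constant extension $Y\otimes_kA\ra\PP^1_A$.

Suppose there is an isomorphism of $A$-schemes $Y_A\simeq Y\otimes_kA$.
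Composing with an automorphism of $Y$, we may assume that it is the identity
on the closed fiber. By Proposition \ref{extension}, it then identifies the
two families of K3-surfaces up to an automorphism of $\PP^1_A$. This is
impossible, because $\kappa$ vanishes for exactly one of them.
\qed

\begin{remark}
The deformation in \cite{Schroeer 2004}, Theorem 7.2 is the base change along
$\varphi$ of the pencil of generalized Kummer surfaces attached to
Moret-Bailly's original family. That pencil has degree one, since its
quadratic base changes are Calabi--Yau. So Theorem \ref{nontrivial} covers
Schr\"oer's deformation too.
\end{remark}

\end{document}
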